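# One coupling suffices: a short proof of exponential contraction for Langevin dynamics with superlinear forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that underdamped Langevin dynamics with a nonconvex potential and a superlinear force contracts an explicit weighted transport cost, with prefactor one and an explicit rate. We give a short proof under the same assumptions and for the same cost, with a larger rate. We use one coupling, whose reflection intensity is $|q|/(|q|+\mathrm{const})$, where $q$ is a linear combination of the position and velocity differences. It needs no spatial cutoff and produces no error terms.

## 1. Introduction

Fix $\gamma>0$ and consider, on $\mathbb R^{2d}$,
$$
dX_t=V_t\,dt,\qquad dV_t=-\gamma V_t\,dt-\nabla U(X_t)\,dt+\sqrt{2\gamma}\,dB_t. \tag{1}
$$
Write $P_t$ for its semigroup and $\mathcal L=\gamma\Delta_v-(\gamma v+\nabla U)\cdot\nabla_v+v\cdot\nabla_x$ for its generator. For a cost $\rho\ge0$, let $\mathcal W_\rho(\mu,\nu)\in[0,\infty]$ be the infimum of $\int\rho\,d\pi$ over couplings $\pi$ of $\mu$ and $\nu$.

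Throughout, we make the assumptions of Huang and Li [HL]. The potential $U$ is $C^1$ and nonnegative, and:

- **(A1)** $U(x)\ge b_0|x|^m-B_0$, where $m\ge2$, $b_0>0$ and $B_0\ge0$.
- **(A2)** $|\nabla U(x)-\nabla U(x')|\le L_1(1+|x|^\ell+|x'|^\ell)|x-x'|$, where $L_1>0$ and $0\le\ell<2m/3$.
- **(A3)** $x\cdot\nabla U(x)\ge L_2|x|^2$ for $|x|\ge K_1$, where $L_2>\gamma^2/4$ and $K_1>0$.
- **(A4)** $x\cdot\nabla U(x)\ge L_3U(x)-K_2$, where $L_3,K_2>0$.

### Previous results

Eberle, Guillin and Zimmer [EGZ] proved contraction with prefactor one for globally Lipschitz forces. They combined reflection coupling [LR], concave distance profiles [E] and multiplicative Lyapunov weights [HMS]. Guillin, Le Bris and Monmarché [GLM] allowed locally Lipschitz forces under a smallness condition. The best result we know under (A1)–(A4), which has no such condition, is the main theorem of [HL]:

> For every $R$ at least an explicit threshold $R_\star$, all probability measures $\mu,\nu$ and all $t\ge0$,
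> $$\mathcal W_{\rho_R}(\mu P_t,\nu P_t)\le e^{-(1\wedge\eta_5)t}\,\mathcal W_{\rho_R}(\mu,\nu).$$

The explicit cost $\rho_R$ and constant $\eta_5$ are recalled in Sections 2 and 6.

All three contraction proofs approximate a sharp switch between reflection and synchronous coupling, and then remove the resulting errors. In [HL], reflection is cut off near a subspace $\{q=0\}$, near the diagonal, and outside a box. Each transition layer needs its own error estimate, and the proof ends with two weak limits on path space. One could take the limits only in the bounds, as in [EGZ], but the layers and their estimates would remain.

### What is new

The sharp switch is unnecessary. In the box, the expanding part of the distance drift is at most $M|q|$ for a constant $M$. Reflection with intensity $u\in[0,1]$ gains a fixed multiple of $u$ through concavity. So $u$ may vanish linearly in $|q|$ at no loss, and we take
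$$
u=\frac{M|q|}{M|q|+\eta_1}
$$
on the whole space, with a fixed constant $\eta_1$. This choice has three consequences.

1. The coupled equation has continuous coefficients, so the textbook existence theorem applies directly.
2. The covariation between distance and weight is at most a multiple of the cost itself, even near the diagonal. The Lyapunov drift absorbs it far from the origin, so reflection is never switched off there.
3. One global inequality, (11) below, replaces all the layer estimates. It does not use the differential equation from which [HL] build their profile.

The argument also improves the rate for the same cost by a factor of at least $e^{R^2}$, although the rate remains very small.

The cost, the Lyapunov computation and the algebra in (9) are due to [HL]. We prove everything we need about them. Apart from Itô calculus, Lévy's characterization and the Yamada–Watanabe theorem, we use only two standard facts.

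- **(T1)** An SDE with continuous coefficients and a compactly supported initial law has a weak solution up to its explosion time (Skorokhod; see [IW, Theorem IV.2.3]).
- **(T2)** Let $r$ be a continuous semimartingale. Let $f$ be concave on $\mathbb R$, with left derivative $f'$, and suppose $f''(ds)\le k(s)\,ds$ for a locally bounded Borel function $k$. Then $df(r)\le f'(r)\,dr+\frac12k(r)\,d\langle r\rangle$. This is the Itô–Tanaka formula combined with the occupation times formula [RY, §VI.1].

An inequality between differentials means that the right side minus the left side is the differential of a nondecreasing process.

## 2. Statement

**The weight.** For $\xi=(x,v)$, put
$$
\mathcal V(\xi)=\tfrac18\Big(2U(x)+\tfrac{\gamma^2}2|x|^2+\gamma x\cdot v+|v|^2\Big),\qquad F=e^{\mathcal V},\qquad G=a(1+\mathcal V).
$$
The constants, which are those of [HL], are
$$
\begin{gathered}
\theta=\tfrac12\Big(1-\tfrac{\gamma^2}{4L_2}\Big),\qquad L_\theta=(1-\theta)L_2>\tfrac{\gamma^2}4,\\
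\kappa=\min\Big\{\theta L_3,\ \tfrac12\big(L_\theta-\tfrac{\gamma^2}4\big),\ \tfrac12\big(1-\tfrac{\gamma^2}{4L_\theta}\big),\ \tfrac14\Big\},\qquad a=\frac{\gamma\kappa}{2(\gamma^2\vee8)},\\
C_1=|\nabla U(0)|+3L_1,\qquad C_2=(1-\theta)K_1C_1(1+K_1^{\ell+1})+\big(\tfrac{3\gamma^2}8+\tfrac14\big)K_1^2+2d,\\
C_4=\tfrac\gamma8(\kappa+C_2+\theta K_2),\qquad C_5=ae^{C_4/a-2},\\
c_0=\tfrac18\big(\tfrac{\gamma^2}6\wedge\tfrac14\big),\qquad b=\tfrac{b_0}4\wedge c_0,\qquad R_1=\sqrt{c_0^{-1}\log(2C_5/a)}.
\end{gathered}
$$
Since $a\le\gamma/64$ and $C_4\ge\gamma/4$, we have $C_4\ge16a$. The piecewise definition of $C_5$ in [HL] therefore reduces to the one above. Also $\log(2C_5/a)\ge14$ and $R_1\ge1$.

**The distance.** For $R\ge1$, put
$$
\begin{gathered}
L=L_1(1+2R^{2\ell/m}),\qquad \alpha=1+\sqrt L/\gamma,\qquad A=1+2\sqrt L/\gamma,\\
M=\gamma(A+\alpha)=2\gamma+3\sqrt L,\qquad K=2M+L/\gamma.
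\end{gathered}
$$
For a pair $\xi=(x,v)$, $\xi'=(x',v')$, write
$$
z=x-x',\qquad y=v-v',\qquad q=\alpha z+y/\gamma,\qquad r=A|z|+|q|.
$$

**The cost.** Put
$$
\begin{gathered}
\eta_1=\tfrac12(\gamma\vee2)R,\qquad \eta_2=2R_1(M+1)/\gamma,\qquad h(s)=\tfrac18\gamma(M-\gamma)s^2+\gamma\eta_1s,\\
c_*=\tfrac\gamma{32}e^{-h(\eta_2)},\qquad \varepsilon=\frac{c_*}{2C_5}.
\end{gathered}
$$
Let $g:[0,\infty)\to[0,1]$ be any nonincreasing, left-continuous function with $g(\eta_2)\ge\frac12$. The simplest choice is $g\equiv1$. Define
$$
f'=e^{-h}g,\qquad f(s)=\int_0^sf',\qquad W=1+\varepsilon F(\xi)+\varepsilon F(\xi'),\qquad \rho=f(r)\,W.
$$
The function $f$ is concave, and $h(s)\ge\gamma s$. Hence
$$
sf'(s)\le f(s)\le s\wedge\gamma^{-1}. \tag{2}
$$

**Theorem 1.** *Suppose that $R\ge1$ satisfies*
$$
K\le\tfrac14abR^2,\qquad B_0\le bR^2,\qquad \log(1/\varepsilon)\le\tfrac34bR^2. \tag{3}
$$
*Then, for all probability measures $\mu,\nu$ on $\mathbb R^{2d}$ and all $t\ge0$,*
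$$
\mathcal W_\rho(\mu P_t,\nu P_t)\le e^{-c_*t}\,\mathcal W_\rho(\mu,\nu).
$$

**Corollary 2.** *Every $R\ge R_\star$ satisfies (3), the cost $\rho_R$ of [HL] is one of the costs $\rho$ above, and $c_*\ge e^{R^2}\eta_5$. In particular, the main theorem of [HL] holds, with its rate $1\wedge\eta_5$ improved to $c_*$.*

No moment condition is imposed. Finite $F$-moments make the cost finite, because $f$ is bounded. They are not necessary, since $\mathcal W_\rho(\mu,\mu)=0$ for every $\mu$.

## 3. The Lyapunov function

**Lemma 3.** *We have $\mathcal V\ge\frac14U+c_0|\xi|^2$ and $\mathcal LF\le C_5-FG$.*

*Proof.* The first claim follows from
$$
\tfrac{\gamma^2}2|x|^2+\gamma x\cdot v+|v|^2=\tfrac{\gamma^2}6|x|^2+\tfrac14|v|^2+\tfrac13\big|\gamma x+\tfrac32v\big|^2.
$$
For the second, direct computation gives $\mathcal LF/F=-\frac\gamma8(\theta\,x\cdot\nabla U+S)$, where
$$
S=(1-\theta)\,x\cdot\nabla U+\tfrac12|v|^2-\tfrac\gamma2x\cdot v-\tfrac{\gamma^2}8|x|^2-2d.
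$$
We apply Young's inequality $\gamma x\cdot v\le s|x|^2+\frac{\gamma^2}{4s}|v|^2$. If $|x|\ge K_1$, take $s=L_\theta$ and use (A3). If $|x|<K_1$, take $s=\gamma^2/2$ and use $|\nabla U(x)|\le C_1(1+|x|^{\ell+1})$, which follows from (A2). In both cases $S\ge\kappa|\xi|^2-C_2$.

By (A4) and the bound $8(1+\mathcal V)\le(\gamma^2\vee8)(1+U+|\xi|^2)$,
$$
\mathcal LF/F\le C_4-\tfrac{\gamma\kappa}8(1+U+|\xi|^2)\le C_4-2G.
$$
Finally, $s\le e^{s-1}$ gives $(C_4-G)F=a(C_4/a-1-\mathcal V)e^{\mathcal V}\le C_5$. ∎

Itô's formula applies to $F$ although $U$ is only $C^1$, because positions have $C^1$ paths.

## 4. The coupling

Write $\hat q=q/|q|$ and $\hat z=z/|z|$, with $\hat0=0$. Define
$$
u=\frac{M|q|}{M|q|+\eta_1},\qquad p=\sqrt u\,\hat q.
$$
Both are continuous functions of $q$, including at $q=0$, and $|p|^2=u$. Since $|q|\le r$,
$$
M|q|\le u(Mr+\eta_1),\qquad u\eta_1\le M|q|\le Mr. \tag{4}
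$$

Let $(B,\widetilde B)$ be a Brownian motion in $\mathbb R^d\times\mathbb R$. Let $\xi_t$ and $\xi'_t$ solve (1), driven by $B$ and $B'$ respectively, where
$$
d\beta=p\cdot dB+\sqrt{1-u}\,d\widetilde B,\qquad dB'=dB-2p\,d\beta. \tag{5}
$$
Thus we reflect the $(d+1)$-dimensional noise in the mirror with unit normal $(p,\sqrt{1-u})$ and keep the first $d$ coordinates. It follows from (5) that
$$
d\langle\beta\rangle=dt,\qquad d\langle B'\rangle=I\,dt,\qquad d\langle B,\beta\rangle=p\,dt=-d\langle B',\beta\rangle. \tag{6}
$$

**Existence and marginals.** The equation for $(\xi_t,\xi'_t)$ has continuous coefficients. Fix a compactly supported initial law and take any weak solution given by (T1). We do not need uniqueness for the pair. Before explosion,
$$
dW=\varepsilon\big(\mathcal LF(\xi)+\mathcal LF(\xi')\big)dt+\varepsilon\sqrt{2\gamma}\,\big(\nabla_vF(\xi)\cdot dB+\nabla_vF(\xi')\cdot dB'\big). \tag{7}
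$$
By Lemma 3 the drift is at most $c_*$. So $W$ reaches level $n$ by time $t$ with probability at most $(\mathbb EW_0+c_*t)/n$. Since $W$ has compact sublevel sets, there is no explosion.

By (6), $B'$ is a Brownian motion. Equation (1) has locally Lipschitz coefficients, hence uniqueness in law. Both components therefore have transition semigroup $P_t$.

**The distance process.** We have $dz=y\,dt$ and
$$
dq=w\,dt+\sqrt{8/\gamma}\;p\,d\beta,\qquad w=(\alpha-1)y-\gamma^{-1}\big(\nabla U(x)-\nabla U(x')\big).
$$
We claim that
$$
dr=D\,dt+\sqrt{8u/\gamma}\;d\beta,\qquad D=A\,\hat z\cdot y+\hat q\cdot w. \tag{8}
$$
To see this, apply Itô's formula to $(|q|^2+\sigma^2)^{1/2}$ and let $\sigma\downarrow0$. The gradient converges boundedly to $\hat q$. Since $p$ is parallel to $q$, the second-order term is
$$
\frac{4u\sigma^2}{\gamma(|q|^2+\sigma^2)^{3/2}}\le\frac{4M}{\gamma\eta_1}\cdot\frac{|q|\sigma^2}{(|q|^2+\sigma^2)^{3/2}},
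$$
where we used (4). The last fraction is at most $1$ and tends to $0$ for every $q$, including $q=0$. Dominated convergence, for ordinary and stochastic integrals, gives $d|q|=\hat q\cdot dq$. Likewise $d|z|=\hat z\cdot dz$. This proves (8).

## 5. Proof of Theorem 1

### Step 1: a global drift bound

Measure the size of the pair by
$$
\tau=R^{-1}\max\big\{R,\ |x|^{m/2},\ |x'|^{m/2},\ |v|,\ |v'|\big\}\ge1.
$$
Since $\ell\le m$, (A2) gives $|\nabla U(x)-\nabla U(x')|\le\tau^2L|z|$. Substitute $y=\gamma(q-\alpha z)$ in (8). The identities $A-\alpha+1=\alpha$ and $\gamma\alpha^2=\gamma A+L/\gamma$, together with $|z|\le r$, yield
$$
\begin{aligned}
D&\le(M-\gamma)|q|-\big(\gamma\alpha^2-\tau^2L/\gamma\big)|z|\\
&\le-\gamma r+M|q|+(\tau^2-1)Lr/\gamma.
\end{aligned}\tag{9}
$$

Extend $f$ to $(-\infty,0)$ linearly, with slope $g(0)$. Since $g$ is nonincreasing, (T2) applies with $k=-h'f'\mathbf 1_{[0,\infty)}$. The product rule and (6)–(8) give
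$$
d\rho\le\Big[Wf'(r)\,\Gamma+\varepsilon f(r)\big(\mathcal LF(\xi)+\mathcal LF(\xi')\big)\Big]dt+dN, \tag{10}
$$
where $N$ is a continuous local martingale and
$$
\Gamma=D-\frac{4u}\gamma h'(r)+\frac{4u\varepsilon}W\,\hat q\cdot\big(\nabla_vF(\xi)-\nabla_vF(\xi')\big).
$$
The three terms come from the drift of $r$, the concavity of $f$, and the covariation of $r$ with $W$.

We have $\frac4\gamma h'(r)=(M-\gamma)r+4\eta_1$. Since $m\ge2$, all four of $|x|,|x'|,|v|,|v'|$ are at most $\tau R$. Hence $|\nabla_vF|/F=|\gamma x+2v|/8\le\eta_1\tau/2$ at $\xi$, and likewise at $\xi'$. The last term of $\Gamma$ is therefore at most $2u\eta_1\tau$. Now
$$
\begin{aligned}
\Gamma&\le-(1-u)\gamma r-u\eta_1+2u\eta_1(\tau-1)+(\tau^2-1)Lr/\gamma\\
&\le-\gamma f(r)+K(\tau^2-1)\,r.
\end{aligned}
$$
The first line uses (9) and the first inequality in (4). The second uses $u\eta_1\le Mr$ and the fact that, by (2), both $\gamma r$ and $\eta_1$ are at least $\gamma f(r)$.

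Let $\bar{\mathcal V}=\mathcal V(\xi)\vee\mathcal V(\xi')$, $\bar F=e^{\bar{\mathcal V}}$ and $\bar G=a(1+\bar{\mathcal V})$. Insert the bound on $\Gamma$ into (10), and use $rf'(r)\le f(r)$ and Lemma 3. We obtain
$$
d\rho\le\Lambda\rho\,dt+dN,\qquad 
\boxed{\ \Lambda=-\gamma f'(r)+K(\tau^2-1)+\frac{c_*-\varepsilon\bar F\bar G}{W}\ }. \tag{11}
$$

### Step 2: $\Lambda\le-c_*$ everywhere

Note that $1\le W\le1+2\varepsilon\bar F$. Also $c_*\le a$. Indeed, $h(\eta_2)\ge\gamma\eta_1\eta_2\ge R$ gives $c_*\le\gamma/R^2$, and (3) gives $\gamma\le K\le aR^2$.

*Case $\tau>1$.* By Lemma 3, (A1) and (3),
$$
\bar{\mathcal V}\ge bR^2\tau^2-B_0/4\ge\tfrac34bR^2\tau^2.
$$
By (3) again, $\varepsilon\bar F\ge1$ and $\bar G\ge3K\tau^2$. Thus $W\le3\varepsilon\bar F$, and
$$
\Lambda\le K(\tau^2-1)+c_*-K\tau^2=c_*-K\le-c_*,
$$
because $K\ge\gamma\ge2c_*$.

*Case $\tau=1$, $r\le\eta_2$.* Here $\gamma f'(r)\ge\frac\gamma2e^{-h(\eta_2)}=16c_*$, so $\Lambda\le-15c_*$.

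*Case $\tau=1$, $r>\eta_2$.* Since $r\le\gamma^{-1}(M+1)|\xi-\xi'|$, one of $|\xi|,|\xi'|$ exceeds $R_1$. By Lemma 3, $\bar{\mathcal V}\ge\log(2C_5/a)\ge14$. Hence $a\varepsilon\bar F\ge c_*$ and $\bar G\ge4a$, so
$$
\varepsilon\bar F\bar G\ge2c_*+2a\varepsilon\bar F\ge c_*+c_*W.
$$
Again $\Lambda\le-c_*$.

### Step 3: conclusion

By Steps 1 and 2, $e^{c_*t}\rho(\xi_t,\xi'_t)$ is a nonnegative local supermartingale with bounded initial value. Fatou's lemma gives
$$
\mathbb E\,\rho(\xi_t,\xi'_t)\le e^{-c_*t}\,\mathbb E\,\rho(\xi_0,\xi'_0).
$$
Any coupling $\pi$ of $\mu$ and $\nu$ is a countable mixture of compactly supported laws, obtained by conditioning on bounded shells. Run the coupling from each of these laws, and mix the time-$t$ laws with the same weights. The result is a coupling of $\mu P_t$ and $\nu P_t$ with cost at most $e^{-c_*t}\int\rho\,d\pi$. Taking the infimum over $\pi$ proves Theorem 1. ∎

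## 6. Proof of Corollary 2

It remains to compare our parameters with the definitions in [HL].

**The radius.** Put $j=3\sqrt{3L_1}$ and
$$
\begin{gathered}
\widehat A_1=2R_1(2\gamma+j+1)/\gamma,\qquad \widehat A_2=\tfrac18\gamma(\gamma+j)\widehat A_1^2,\qquad \widehat A_3=\tfrac12\gamma(\gamma\vee2)\widehat A_1,\\
C_7=\log\Big(1+2C_5\big(\tfrac12\gamma\widehat A_1^2\vee\tfrac{32}\gamma\big)\Big).
\end{gathered}
$$
The threshold in [HL] is $R_\star=1+\max\{R_1,R_1^{m/2},R_2,R_3,R_4\}$. We need only $R\ge R_2\vee R_3$. These two radii are defined there as maxima whose entries include the thresholds for the following inequalities:
$$
\begin{aligned}
\max\big\{\gamma+1,\ (j+3L_1/\gamma)R^{2\ell/m}\big\}&\le\tfrac1{24}abR^2,\\
\max\big\{\tfrac14B_0+C_7,\ \widehat A_2R^{3\ell/m},\ \widehat A_3R^{1+\ell/m}\big\}&\le\tfrac14bR^2.
\end{aligned}\tag{12}
$$
The thresholds are finite because $3\ell<2m$.

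Let $R\ge1$ satisfy (12). Then $B_0\le bR^2$. Since $L\le3L_1R^{2\ell/m}$,
$$
K=4\gamma+6\sqrt L+L/\gamma\le4\gamma+2(j+3L_1/\gamma)R^{2\ell/m}\le\tfrac14abR^2.
$$
Similarly, $\eta_2\le\widehat A_1R^{\ell/m}$ and $M-\gamma\le(\gamma+j)R^{\ell/m}$, so
$$
h(\eta_2)\le\widehat A_2R^{3\ell/m}+\widehat A_3R^{1+\ell/m}\le\tfrac12bR^2. \tag{13}
$$
Therefore
$$
\log(1/\varepsilon)=\log(64C_5/\gamma)+h(\eta_2)\le C_7+\tfrac12bR^2\le\tfrac34bR^2.
$$
This proves (3).

**The cost and the rate.** With $\phi=e^{-h}$, $\Phi(s)=\int_0^s\phi$ and $J(s)=\gamma\int_0^s\Phi/\phi$, Huang and Li define
$$
\begin{gathered}
\eta_4=2(A+\alpha)R^{2/m}+2R/\gamma,\\
\eta_3=J(\eta_2)^{-1}\wedge\tfrac\gamma{32}\phi(\eta_2),\qquad 
\eta_5=J(\eta_4)^{-1}\wedge\tfrac\gamma{32}\phi(\eta_4).
\end{gathered}
$$
Their cost $\rho_R$ is $f(r)W$, with weight coefficient $\eta_3/(2C_5)$ and with
$$
g(s)=\Big(1-\tfrac14\eta_5J(s\wedge\eta_4)-\tfrac14\eta_3J(s\wedge\eta_2)\Big)\mathbf 1_{\{s\le\eta_4\}}.
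$$
Since $h'\ge\gamma$, we have $\Phi\le1/\gamma$ and $J(s)\le\int_0^se^h\le e^{h(s)}/\gamma$. Both minima are thus attained by their second entries, as [HL, §6] also observe. In particular $\eta_3=c_*$, so their weight coefficient is our $\varepsilon$.

Next, $h(\eta_4)\ge\gamma\eta_1\eta_4\ge2R^2$, whereas $h(\eta_2)\le R^2$ by (13). Hence $\eta_2<\eta_4$ and
$$
c_*/\eta_5=e^{h(\eta_4)-h(\eta_2)}\ge e^{R^2}.
$$
Finally, their $g$ is nonincreasing and left-continuous, with values in $[\frac12,1]$ on $[0,\eta_4]$. It is therefore admissible in Theorem 1. ∎
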